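\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hecke-stable subsets are well-positioned]{Well-position of
Hecke-stable subsets of integral models of Hodge-type Shimura varieties}
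\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally closed subset of the special fiber of an integral model of a
Hodge-type Shimura variety is well-positioned as soon as it is stable under
the Hecke correspondences at one prime $\ell\neq p$. This gives a short proof
of Mao's theorem on Newton strata, central leaves, KR strata and EKOR strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset of the special fiber of a Shimura variety is \emph{well-positioned}
if, near each cusp, it is pulled back from the corresponding stratum of the
minimal compactification. Such a subset has partial toroidal and minimal
compactifications with the same boundary structure as the Shimura variety
itself. The notion goes back to Boxer \cite{Box}. Lan and Stroh \cite{LS}
developed it and verified it for the usual strata in PEL-type cases.

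In the Hodge-type case, integral models with parahoric level were constructed
by Kisin and Pappas \cite{KP}, see also \cite{KPZ}. Models with
quasi-parahoric level were constructed by Pappas and Rapoport \cite{PR} and
by Daniels, van Hoften, Kim and Zhang \cite{DvHKZ}. Their compactifications
are due to Madapusi Pera \cite{MP}. Mao \cite{Mao} proved that the strata on
these models are well-positioned. Mao and Wu \cite[Theorem F]{MW} later gave
a second proof, which extends to abelian type.

\subsection{}

The purpose of this article is to give a simpler proof of the two main
theorems of \cite{Mao}.

\begin{theorem}[Mao; Proposition \ref{prop:KP}]\label{thm:KP}
On a Hodge-type Kisin-Pappas integral model with connected parahoric level,
every Newton stratum, central leaf, Kottwitz-Rapoport (KR) stratum and
Ekedahl-Kottwitz-Oort-Rapoport (EKOR) stratum is well-positioned. So are
their connected components, and the pullbacks of all these to any higher
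level.
\end{theorem}

\begin{theorem}[Mao; Proposition \ref{prop:PR}]\label{thm:PR}
On a Hodge-type Pappas-Rapoport integral model with quasi-parahoric level,
the same conclusions hold for Newton strata, for central leaves and, when the
schematic local model diagram exists, for KR strata.
\end{theorem}

As in \cite{Mao}, one proves these statements for subsets and then passes
formally to reduced subschemes, see Lemma \ref{lem:formal} and Remark
\ref{rmk:scheme}.

\subsection{}

We use only two properties of the strata: they are locally closed, and Hecke
correspondences away from $p$ preserve them. Let $\Sh_K$ be an integral model
of Hodge type defined by normalization, with arbitrary level at $p$, and let
$k=\overline{\mathbb{F}}_p$.

\begin{theorem}[Section \ref{sec:proof}]\label{thm:main}
Let $\ell\neq p$ be a prime, and let $Y\subset\Sh_{K,k}$ be a locally closed
subset stable under the Hecke correspondences of $G(\Q_\ell)$. Then every
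union of irreducible components of $Y$ is a well-positioned subset.
\end{theorem}

The reason is as follows. A boundary chart is built from a torus torsor over
a family of abelian varieties. The unipotent Hecke operators at $\ell$
attached to the cusp act on the torus and on the abelian varieties as
translations by points of $\ell$-power order. These points are Zariski dense.
So a closed Hecke-stable set is invariant under all translations, and hence
comes from the base.

\subsection{}

The proof in \cite{Mao} starts from the Siegel case, which \cite{LS} obtain
from degenerations of $p$-divisible groups. It shows that a leaf is open and
closed in the preimage of a Siegel leaf, using the fibers of
$B(G)\to B(\mathrm{GSp})$ and the constancy of crystalline tensors in
families. It then shows that open and closed subsets inherit well-position.
The proof in \cite{MW} constructs shtukas on the mixed Shimura varieties at
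the boundary and compares them with the shtuka on the interior. None of these
steps occurs here. In particular, the Siegel case is not an input, and no
$p$-adic object is examined near the boundary. Those papers also describe the
boundaries of the strata, and \cite{Mao} treats Igusa varieties. We do not
reprove these further results.

Two ideas are borrowed. Studying a Hecke-stable subvariety through the Hecke
operators that fix a cusp is Chai's method \cite{Chai} in the Hecke orbit
problem. Maulik, Shankar and Tang \cite{MST} use it for GSpin Shimura
varieties, letting unipotent operators act on Fourier expansions much as we
do. The use of the connected fibers of $\Sh^{\tor}_K\to\Sh^{\min}_K$ in the
last step follows the treatment of open and closed subsets in
\cite[\S 2.2]{Mao}.

\section{Well-positioned subschemes}

\subsection{Compactifications of Shimura varieties}\label{sec:cpt}

Let $(G,X)\hookrightarrow(G^\ddagger,X^\ddagger)$ be a Siegel embedding. Let
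$K=K_pK^p$ be a neat level contained in a neat Siegel level $K^\ddagger$ that
is hyperspecial at $p$. Let $F$ be the reflex field, $v\mid p$ a place of
$F$, and $\Sh_K$ the normalization in $\mathrm{Sh}_K(G,X)$ of the Siegel
moduli scheme over $\OO_{F,(v)}$.

We base change everything to the strict henselization
$\OO\subset\overline{\Q}\subset\CC$ of $\OO_{F,(v)}$, whose residue field is
$k$. Formal completions are taken after this base change. Since $\OO$ is
countable, each generic point of a flat $\OO$-scheme of finite type is the
image of a complex point.

This subsection lists the standard facts that we use. Fix a projective smooth
cone decomposition $\Sigma$ as in \cite{LS}. Cones are relatively open.

\begin{theorem}[{\cite[Theorems 4.1.5, 5.2.11]{MP},
\cite[Proposition 2.1.2]{LS}}]\label{thm:cpt}
There is a proper surjection $\oint:\Sh^{\tor}_K\to\Sh^{\min}_K$ with
geometrically connected fibers from the toroidal to the minimal
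compactification. Let $Z\subset\Sh^{\min}_K$ be the stratum of a cusp label
representative $\Phi$.
\begin{enumerate}
\item There is a tower $\Xi\to C\to Z^\star\to Z$, in which $\Xi$, $C$,
$Z^\star$ are normal, flat, separated and of finite type over $\OO$. The
first map is a torsor under a split torus $E$. The second is proper and
surjective, and in characteristic $0$ it is a torsor under an abelian scheme.
The third is finite and surjective.
\item For $\sigma\in\Sigma(\Phi)^+$, let $\XX^\circ_\sigma$ be the completion
of the relatively affine toroidal embedding $\Xi(\sigma)\to C$ along the
union of the strata $\Xi_\tau$, where $\tau\in\Sigma(\Phi)^+$ is a face of
$\sigma$. The $\XX^\circ_\sigma$ form an open covering of the completion of
$\Sh^{\tor}_K$ along $\oint^{-1}(Z)$. On the underlying space
$|\XX^\circ_\sigma|$, the map $\oint$ is the composite of the surjection
$|\XX^\circ_\sigma|\to C$ with $C\to Z$.
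\item For an affine open $\Spf R\subset\XX^\circ_\sigma$, put $W=\Spec R$.
The preimages of $\Sh_K$ and $\Xi$ under the flat maps $W\to\Sh^{\tor}_K$ and
$W\to\Xi(\sigma)$ are the same open subscheme $W^0$.
\end{enumerate}
\end{theorem}

We call $W$ a \emph{chart}, and denote its two maps by
\[
\alpha:W\to\Sh^{\tor}_K,\qquad \beta:W\to C .
\]

\subsubsection{Complex points}\label{sec:complex}
See \cite[Chapters 2--4]{Pink} and \cite[\S 2.1]{MP}. The representative
$\Phi=(Q,X^+,g)$ determines a mixed Shimura datum $(P,X_\Phi)$ with
$P\subset Q$. Let $N$ be the unipotent radical of $P$, let $U$ be its weight
$-2$ part, which is central in $N$, and let $V=N/U$. A point $x\in X_\Phi$
gives $h_x:\mathbb{S}_\CC\to P_\CC$, which is defined over $\R$ modulo $U$.
With $K_\Phi=P(\A_f)\cap gKg^{-1}$, we have
\[
\Xi(\CC)=P(\Q)\backslash X_\Phi\times P(\A_f)/K_\Phi .
\]
The quotient data for $P/U$ and $P/N$ give $C(\CC)$ and $Z^\star(\CC)$. The
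fibers of $\Xi\to C$ and $C\to Z^\star$ through $[x,a]$ are
\[
U(\CC)/\bigl(U(\Q)\cap aK_\Phi a^{-1}\bigr)
\quad\text{and}\quad
V(\R)/\bigl(V(\Q)\cap a\overline{K}_\Phi a^{-1}\bigr),
\]
via $u\mapsto[ux,a]$, where $\overline{K}_\Phi$ is the image of $K_\Phi$
modulo $U$. The torsor structures are given by the translations of these
groups.

\subsubsection{Siegel side}\label{sec:siegel}
See \cite[\S\S 2.2, 4.1]{MP}. By construction, $\Xi\to C\to Z^\star$ is
finite over the analogous Siegel tower. The top of that tower classifies
polarized $1$-motives $[\Z^r\to\mathcal{H}]$ with level structure. Its bottom
carries the abelian quotient $\mathcal{B}$ of $\mathcal{H}$, and the
composite $\Z^r\to\mathcal{B}$ defines a finite map from its middle term to
$\mathcal{B}^r$. We obtain a finite $Z^\star$-morphism
\[
\pi:C\to B,
\]
where the abelian scheme $B\to Z^\star$ is the pullback of $\mathcal{B}^r$.
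The rational Hodge realization of the $1$-motive at $[x,a]$ is the symplectic
representation with the mixed Hodge structure given by $h_x$.

\subsubsection{Hecke actions}
For $h\in G(\A_f^p)$ and a level $K'\subset K\cap hKh^{-1}$, right
multiplication by $h$ extends to a finite map $[h]:\Sh_{K'}\to\Sh_K$. It is
\'etale if $K'_p=K_p$. Objects attached to $K'$ and to the same $\Phi$ carry
a prime.

\begin{proposition}[{\cite[\S 4.1]{MP}, \cite[\S 2.4]{LS}}]\label{prop:hecke}
Let $n\in N(\A_f^p)$, $h=g^{-1}ng$ and $K'\subset K\cap hKh^{-1}$. Let
$\Sigma'$ refine the pullbacks of $\Sigma$ under $[1]$ and $[h]$, so that
$\Sigma'(\Phi)^+$ subdivides $\Sigma(\Phi)^+$. Then $[h]$ extends to the
toroidal compactifications. The map $[x,a]\mapsto[x,an]$ extends to a finite
morphism $[n]$ from the tower of $K'$ to that of $K$, equivariant for the
natural isogeny $E'\to E$. For $\sigma'\subset\sigma$, the maps
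$\XX'^\circ_{\sigma'}\to\XX^\circ_\sigma$ induced by $[h]$ and by $[n]$
coincide.
\end{proposition}

This is the usual functoriality of the boundary charts, for an operator that
fixes the cusp. Over $\CC$ the chart is $[x,a]\mapsto[x,ag]$, and the last
assertion is the identity $ang=agh$. If $K'=K\cap hKh^{-1}$, then $E'=E$,
because $n$ centralizes $U$.

Whenever $[n]$ carries $\Spf R'$ into $\Spf R$, we get a map
$\rho_n:W'\to W$ with
\begin{equation}\label{eq:rho}
\alpha\circ\rho_n=[h]\circ\alpha',\qquad
\beta\circ\rho_n=[n]\circ\beta',\qquad
\rho_n(W'^0)\subset W^0 .
\end{equation}

\subsection{Well-positioned subsets and subschemes}

\begin{definition}[{\cite[Definition 2.2.1, Lemma 2.2.2]{LS}}]
A locally closed subset (resp.\ subscheme) $Y\subset\Sh_{K,k}$ is
\emph{well-positioned} if each $Z_k$ contains a locally closed subset (resp.\
subscheme) $Y^\natural$ such that $Y$ and $Y^\natural$ have the same pullback
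to $W^0_k$ for all charts $W$ over $Z$. It suffices to test this for one
$\Sigma$ and one affine covering of each $\XX^\circ_\sigma$.
\end{definition}

In \cite{LS} the charts are formed over $\OO_{F,(v)}$ and then tensored with
$k$. Ours differ from these by a further completion. That completion is
faithfully flat, since it is so over each finite subfield of $k$. Hence it
does not affect the equality of two subsets or subschemes.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item The pullback of a well-positioned subset (resp.\ subscheme) to a level
$K'\subset K$ is well-positioned.
\item Suppose that every $C\to Z$ is flat with geometrically reduced fibers.
Then a well-positioned subset, with its reduced structure, is a
well-positioned subscheme.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pull back $Y^\natural$ to $Z'$ and apply \eqref{eq:rho} with $n=1$.
For (2), give $Y^\natural$ its reduced structure. Its pullback to $\Xi$ is
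reduced by hypothesis. The maps $W\to\Sh_K^{\tor}$ and $W\to\Xi(\sigma)$
induce isomorphisms of complete local rings at the closed points of $W$, so
they are regular by excellence. Thus the pullbacks of $Y$ and $Y^\natural$ to
$W^0_k$ are both reduced, and they have the same support.
\end{proof}

\begin{remark}\label{rmk:scheme}
The hypothesis of (2) is the one under which \cite{Mao} passes from subsets
to subschemes. For the quasi-parahoric models considered there, it is
supplied by \cite[Theorem 3.58]{MaoB} and \cite[Corollary 4.27]{Wu}. We use
it nowhere else.
\end{remark}

\section{Translations at the boundary}

Fix $\Phi$, a cone $\sigma\in\Sigma(\Phi)^+$ and a prime $\ell\neq p$.

\subsection{Torsion points}

\begin{lemma}\label{lem:torsion}
Let $[x,a]$ be a complex point of $\Xi$ (resp.\ $C$). Translate it by a point
of $\ell$-power order in its fiber over $C$ (resp.\ $Z^\star$). The result is
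$[x,an]$ for some $n\in N(\Q_\ell)$.
\end{lemma}

\begin{proof}
By \S\ref{sec:complex}, the translate in $\Xi$ is $[ux,a]=[x,u^{-1}a]$, where
$u\in U(\Q)$ has an $\ell$-power multiple in $U(\A_f)\cap aK_\Phi a^{-1}$.
This compact group is a $\widehat{\Z}$-module, so it contains the
prime-to-$\ell$ component of $u$. Hence the translate is $[x,u_\ell^{-1}a]$,
and we take $n=a^{-1}u_\ell^{-1}a$. For $C$, argue with $V$ in place of $U$,
and lift $n$ from $V(\Q_\ell)$ to $N(\Q_\ell)$.
\end{proof}

\subsection{The torus part}

Call an open $\Spec A\subset C$ \emph{standard} if it is connected and $\Xi$
is trivial over it. Standard opens form a basis of $C$. From now on we only
use the charts given by their preimages in $\XX^\circ_\sigma$.

Let $M=X^*(E)$ and $S=\sigma^\vee\cap M$. The ring $R$ of such a chart is the
completion $A[S]^\wedge$ of $A[S]=\bigoplus_{\chi\in S}Aq^\chi$ along an
ideal $I$. This ideal is generated by monomials $q^\chi$ with $\chi$ positive
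on $\sigma$, and $W^0$ is obtained by inverting all monomials. The quotient
$R/I^j$ is free over $A$ on the monomials outside $I^j$. So each $f\in R$ is
determined by its Fourier expansion $\sum a_\chi q^\chi$. For a cocharacter
$y\in\sigma$ we get an injective ring homomorphism
\begin{equation}\label{eq:fourier}
A[S]^\wedge\hookrightarrow A[M][[T]],\qquad
\sum a_\chi q^\chi\mapsto\sum a_\chi q^\chi T^{\langle\chi,y\rangle}.
\end{equation}
For an ideal $\mathfrak{a}\subset A$, the same description applies to
$R/\mathfrak{a}R=(A/\mathfrak{a})[S]^\wedge$. In particular it applies to
$R_k$.

The group $E[\ell^\infty]:=E[\ell^\infty](\OO)=E[\ell^\infty](k)$ acts on $W$
by $q^\chi\mapsto\chi(t)q^\chi$. Distinct elements of $M$ give distinct
characters $E[\ell^\infty]\to k^\times$.

\begin{lemma}\label{lem:torus}\leavevmode
\begin{enumerate}
\item If $D\subset\Spec A$ is closed and irreducible, then $\beta^{-1}(D)$ is
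irreducible. Its generic point lies in $W^0$ and maps to the generic point of
$D$. In particular $W^0\to\Spec A$ is surjective.
\item A closed subset of $W^0_k$ stable under $E[\ell^\infty]$ is the
preimage of a unique closed subset of $\Spec A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a prime $\mathfrak{p}\subset A$, the ring $R/\mathfrak{p}R$ is a
domain containing $(A/\mathfrak{p})[S]$, by \eqref{eq:fourier}.

(2) Let $J\subset R_k$ be the ideal of functions vanishing on the subset. Its
image in $R_k/I^j$ is a $k$-subspace stable under $E[\ell^\infty]$, hence a
sum of eigenspaces. So if $\sum a_\chi q^\chi\in J$, then
$a_\chi q^\chi\in J+I^j$ for all $\chi$ and $j$. Ideals of the complete
noetherian ring $R_k$ are closed, so $a_\chi q^\chi\in J$.

Let $\mathfrak{a}\subset A_k$ be generated by the coefficients of all
elements of $J$. We have just shown that $\mathfrak{a}R_k\subset J$ after
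inverting the monomials. Conversely $J\subset\mathfrak{a}R_k$, because
$\mathfrak{a}R_k$ is closed. So the subset is the preimage of the zero set of
$\mathfrak{a}$. Uniqueness follows from (1).
\end{proof}

\subsection{The abelian part}

The next lemma is trivial when $C\to Z^\star$ is a torsor under an abelian
scheme, as it is at quasi-parahoric level by the results cited in Remark
\ref{rmk:scheme}. We give a direct proof, which avoids those results and
works at every level.

\begin{lemma}\label{lem:abelian}
The abelian scheme $B$ acts on $C$ over $Z^\star$ in such a way that the
action is by translations over the generic points of $Z^\star$, and $B_z$ has
finitely many orbits in $C_z$ for every $z\in Z^\star(k)$.
\end{lemma}

\begin{proof}
First, every complex fiber of $C\to Z^\star$ contains a point whose image
under $\pi$ is torsion. Let $L\subset P$ be a Levi subgroup defined over
$\Q$. Conjugating $h_x$ by $N(\R)$, we can make it factor through $L$ modulo
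$U$. Conjugating further by $U(\CC)$, we can make it factor through $L_\CC$.
These changes keep $[x,a]$ in its fiber over $Z^\star$. As $L$ is reductive,
the rational mixed Hodge structure of \S\ref{sec:siegel} is now the sum of
its graded pieces. The $1$-motive is then split up to isogeny
\cite[10.1.3]{Del}, so $\pi([x,a])$ is torsion.

Work over one connected component of $Z^\star$, with generic point $\eta$.
The fiber $C_\eta$ is dense in $C$ and is a torsor under an abelian variety
$\mathcal{A}$. By rigidity, $\pi_\eta$ is equivariant for a homomorphism
$i:\mathcal{A}\to B_\eta$, which has finite kernel. By the first paragraph,
after replacing $\pi$ by a positive multiple we have
$\pi(C_\eta)=i(\mathcal{A})$.

Poincar\'e reducibility gives $s:B_\eta\to\mathcal{A}$ and an integer
$m\geq1$ with $s\circ i=m$. Since $Z^\star$ is normal, $e=i\circ s$ extends
to an endomorphism of $B$ \cite[I.2.7]{FC}. The identity $e\circ\pi=m\pi$
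holds over $\eta$, hence on $C$.

Let $B_\eta$ act on $C_\eta$ through $s$. This action lifts, along the finite
map $\pi$, the generic fiber of
\[
B\times_{Z^\star}C\to B,\qquad (b,c)\mapsto e(b)+\pi(c).
\]
The source is normal, so the lift extends to $B\times_{Z^\star}C\to C$. The
extension is an action, by density.

For $c\in C_z(k)$ we have $m\pi(c)=e(\pi(c))$, so $\pi(c)$ is $m$-torsion in
the abelian variety $B_z/e(B_z)$. Thus $\pi(C_z)$ lies in finitely many
cosets of $e(B_z)$. Each orbit maps onto one such coset, and $\pi$ has finite
fibers. So there are finitely many orbits.
\end{proof}

\section{Hecke-stable subsets}\label{sec:proof}

\begin{definition}
A subset $Y\subset\Sh_{K,k}$ is \emph{$\ell$-stable} if
$[1]^{-1}(Y)=[h]^{-1}(Y)$ in $\Sh_{K',k}$ for every $h\in G(\Q_\ell)$, where
$K'=K\cap hKh^{-1}$.
\end{definition}

This is the hypothesis of Theorem \ref{thm:main}. In this section, an element
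$n\in N(\Q_\ell)$ always comes with $h=g^{-1}ng$, with $K'=K\cap hKh^{-1}$,
and with a choice of $\Sigma'$ and $\sigma'\subset\sigma$ as in Proposition
\ref{prop:hecke}.

\subsection{Invariance under translations}

Hecke correspondences are finite, so being related by a given one is a closed
condition on pairs of points. This lets us specialize Lemma \ref{lem:torsion}
from characteristic $0$.

\begin{proposition}\label{prop:invariance}
Let $Y\subset\Sh_{K,k}$ be closed and $\ell$-stable, and let $Y_1$ be a union
of irreducible components of $Y$. For each $\Phi$ and
$\sigma\in\Sigma(\Phi)^+$, there is a closed $B$-stable subset
$D_1\subset C_k$ such that $\alpha^{-1}(Y_1)=\beta^{-1}(D_1)\cap W^0$ in
every standard chart.
\end{proposition}

\begin{proof}
\emph{Step 1: the torus.} Let $W$ be the chart over a standard open
$\Spec A$, and let $t\in E[\ell^\infty]$. Choose $[x,a]\in\Xi(\CC)$ over the
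generic point of $\Xi|_{\Spec A}$. By Lemma \ref{lem:torsion},
$t[x,a]=[x,an]$ for some $n\in N(\Q_\ell)$. Since $[1]$ is finite, the point
$[x,a]\in\Xi'(\CC)$ lies over a generic point of $\Xi'$. Hence
$[n]=t\circ[1]$ on the corresponding connected component of $\Xi'$.

In the component of $C'$ below it, choose a nonempty standard open $\Spec A'$
mapping into $\Spec A$. On its chart $W'$ we have $\rho_n=t\circ\rho_1$, so
\eqref{eq:rho} gives
\[
(\alpha,\alpha\circ t)\circ\rho_1=([1],[h])\circ\alpha' .
\]
The map $A\to A'$ is injective. By Fourier expansions, $R$ injects into the
domain $R'$, so $\rho_1(W'^0)$ is dense in $W^0$. Therefore
$(\alpha,\alpha\circ t)$ maps all of $W^0$ into the image of
$([1],[h]):\Sh_{K'}\to\Sh_K\times_\OO\Sh_K$, which is closed. As $Y$ is
$\ell$-stable, $t$ preserves $\alpha^{-1}(Y)$.

By Lemma \ref{lem:torus}(2), $\alpha^{-1}(Y)$ comes from a unique closed
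subset of $\Spec A_k$. By uniqueness these subsets are compatible with
shrinking $\Spec A$. They glue to a closed $D\subset C_k$ with
\begin{equation}\label{eq:D}
\alpha^{-1}(Y)=\beta^{-1}(D)\cap W^0
\end{equation}
in every standard chart.

\emph{Step 2: the abelian scheme.} Let $n\in N(\Q_\ell)$. Cover $C'$ by
standard opens so small that $[1]$ and $[n]$ each map them into a standard
open of $C$. By \eqref{eq:rho} and \eqref{eq:D}, the preimages of
$[1]^{-1}(D)$ and $[n]^{-1}(D)$ in $W'^0$ are those of $[1]^{-1}(Y)$ and
$[h]^{-1}(Y)$, so they agree. Since $W'^0\to\Spec A'$ is surjective,
\begin{equation}\label{eq:Dstable}
[1]^{-1}(D)=[n]^{-1}(D)\quad\text{in }C'_k .
\end{equation}

Consider an irreducible component $H$ of $B[\ell^j]\times_{Z^\star}C$, and a
complex point $(b,c)$ over its generic point. As $H$ is \'etale over $C$,
this point lies over a generic point of $Z^\star$. So $bc$ is a translate of
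$c$ by a point of $\ell$-power order. By Lemma \ref{lem:torsion}, $(c,bc)$
lies in the image of $([1],[n]):C'\to C\times_\OO C$ for some
$n\in N(\Q_\ell)$. This image is closed, so it contains $(c,bc)$ for every
point $(b,c)$ of $H$. By \eqref{eq:Dstable}, the closed set $D\cap C_z$ is
stable under $B_z[\ell^\infty]$ for every $z\in Z^\star(k)$. This subgroup is
Zariski dense in $B_z$, so $D$ is $B$-stable.

\emph{Step 3: components.} If $D'$ is an irreducible component of $D$, then
$B\times_{Z^\star}D'$ is irreducible. Its image under the action lies between
$D'$ and $D$, so $D'$ is $B$-stable.

By \eqref{eq:D} and Lemma \ref{lem:torus}(1), the irreducible components of
$\alpha^{-1}(Y)$ are the nonempty sets $\beta^{-1}(D')\cap W^0$. Since
$\alpha$ is flat, $\alpha^{-1}(Y_1)$ is a union of some of them. It is thus
the preimage of a unique union of irreducible components of
$D\cap\Spec A_k$. As in Step 1, these glue to a union $D_1$ of irreducible
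components of $D$.
\end{proof}

\subsection{Well-position}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $Y$ is closed. Let $Y_1$ be a union of irreducible
components of $Y$, and let $Y_1^{\tor}$ be its closure in $\Sh^{\tor}_{K,k}$.
Fix $\Phi$, and define the closed subset
\[
Y_1^\natural=\textstyle\oint(Y_1^{\tor})\cap Z_k\ \subset\ Z_k .
\]
For $\sigma\in\Sigma(\Phi)^+$, let $D_{1,\sigma}$ be the set given by
Proposition \ref{prop:invariance}. In a standard chart, the closure of
$\alpha^{-1}(Y_1)$ is $\alpha^{-1}(Y_1^{\tor})$, by flatness. The closure of
$\beta^{-1}(D_{1,\sigma})\cap W^0$ is $\beta^{-1}(D_{1,\sigma})$, by Lemma
\ref{lem:torus}(1). Hence
\begin{equation}\label{eq:boundary}
Y_1^{\tor}\cap|\XX^\circ_\sigma|
=\text{the preimage of $D_{1,\sigma}$ in $|\XX^\circ_\sigma|$}.
\end{equation}

Let $z\in Z(k)$. By Lemma \ref{lem:abelian}, the fiber of $C$ over $z$
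consists of finitely many $B$-orbits. They are closed because $B$ is proper,
so they are also open. Thus $D_{1,\sigma}$ meets this fiber in an open
subset. By \eqref{eq:boundary} and Theorem \ref{thm:cpt}(2), the closed set
$Y_1^{\tor}\cap\oint^{-1}(z)$ is open in $\oint^{-1}(z)$. As $\oint^{-1}(z)$
is connected, it is contained in $Y_1^{\tor}$ if $z\in Y_1^\natural$, and
disjoint from it otherwise.

Since $|\XX^\circ_\sigma|\to C$ is surjective, \eqref{eq:boundary} now shows
that $D_{1,\sigma}$ and the preimage of $Y_1^\natural$ in $C_k$ have the same
$k$-points. Both are closed, so they are equal, for every $\sigma$. By
Proposition \ref{prop:invariance}, $Y_1$ is well-positioned.

Now let $Y$ be locally closed, with closure $\overline{Y}$ in $\Sh_{K,k}$.
The maps $[1]$ and $[h]$ are open, so the closed sets $\overline{Y}$ and
$Y_0=\overline{Y}\setminus Y$ are $\ell$-stable. A union of irreducible
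components of $Y$ has the form $Y_1\setminus Y_0$, where $Y_1$ is a union of
irreducible components of $\overline{Y}$. It is well-positioned with respect
to the sets $Y_1^\natural\setminus Y_0^\natural$.
\end{proof}

\section{Stratifications}

Let $K_p=\GG(\Z_p)$ for a quasi-parahoric group scheme $\GG$, put
$\breve K=\GG(\breve\Z_p)$, and let $\phi$ be the Frobenius of $\breve\Q_p$.
After Zarhin's trick, the models of Theorems \ref{thm:KP} and \ref{thm:PR}
are normalizations as in \S\ref{sec:cpt}. Each comes with a map to the set of
$\breve K$-$\phi$-conjugacy classes,
\[
\Upsilon_K:\Sh_K(k)\to G(\breve\Q_p)/\breve K_\phi ,
\]
whose fibers are the sets of $k$-points of the central leaves. We recall
below why
\begin{equation}\label{eq:upsilon}
\Upsilon_K\circ[h]=\Upsilon_K\circ[1]\qquad\text{for }h\in G(\Q_\ell).
\end{equation}
Granting this, every locally closed union of central leaves is $\ell$-stable,
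since locally closed subsets are determined by their $k$-points.

\subsection{Kisin-Pappas integral models}

Here $\GG$ is connected. The class $\Upsilon_K(x)$ is that of the Frobenius
on the Dieudonn\'e module at $x$ with its crystalline tensors. These tensors
correspond, under the comparison isomorphism, to the $p$-adic \'etale tensors
at any lift of $x$ to characteristic $0$. The Newton, KR and EKOR strata are
the fibers of the composites of $\Upsilon_K$ with maps to coarser index sets
\cite{HR}. All four kinds of strata are locally closed, see
\cite[Corollary 4.12]{HK} and \cite{SYZ}.

\begin{proposition}\label{prop:KP}
Central leaves and Newton, KR and EKOR strata are $\ell$-stable. They, their
connected components, and the pullbacks of these to higher level are
well-positioned.
\end{proposition}

\begin{proof}
By flatness, a point $x\in\Sh_{K'}(k)$ lifts to a point $\tilde x$ over the
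integers of a finite extension of $\breve\Q_p$. The abelian schemes at
$[1]\tilde x$ and $[h]\tilde x$ are related by a prime-to-$p$ quasi-isogeny.
It respects the $p$-adic \'etale tensors, as one sees on complex points from
$h_p=1$. So it identifies the Dieudonn\'e modules together with their
tensors, which proves \eqref{eq:upsilon}. A connected component is a union of
irreducible components, so Theorem \ref{thm:main} and Lemma \ref{lem:formal}
give the rest.
\end{proof}

\subsection{Pappas-Rapoport integral models}

Here $\Sh_K$ carries a $\GG$-shtuka, compatibly with the action of
$G(\A_f^p)$ as $K^p$ varies, see \cite[\S 4]{PR} and \cite[\S 4.1]{DvHKZ}.
The class $\Upsilon_K(x)$ is the isomorphism class of its fiber at $x$.

Newton strata are the fibers of the induced map to $B(G)$, and they are
locally closed \cite[Theorem 3.6]{RR}. At parahoric level, central leaves are
closed in Newton strata \cite[Proposition 2.15]{HK2}. This passes to
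quasi-parahoric level. Indeed, let $K^\circ$ be the level given by the
neutral component of $\GG$. The map $\Sh_{K^\circ}\to\Sh_K$ is finite,
surjective and compatible with the shtukas, and $\breve K^\circ$ has finite
index in $\breve K$. So a leaf of $\Sh_K$ is the image of finitely many
leaves in the preimage of its Newton stratum, and it is therefore closed in
that stratum.

If the schematic local model diagram exists, the KR strata are the preimages
of the $\GG_k$-orbits in the special fiber of the local model, so they are
locally closed. Such a diagram is by definition compatible with the shtuka
\cite[Definition 4.9.1]{PR}, so KR strata are unions of central leaves.

\begin{proposition}\label{prop:PR}
Central leaves, Newton strata and, when defined, KR strata are $\ell$-stable.
They, their connected components, and the pullbacks of these to higher level
are well-positioned.
\end{proposition}

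\begin{proof}
The Hecke equivariance of the shtuka gives \eqref{eq:upsilon}. Apply Theorem
\ref{thm:main} and Lemma \ref{lem:formal}.
\end{proof}

\end{document}
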